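\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\oO{{\mathcal{O}}}
\def\cC{{\mathcal{C}}}
\def\aA{{\mathcal{A}}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{\Delta^{N\!N}}
\def\NC{\Delta^{N\!C}}
\def\NCred{\widetilde{\Delta}^{N\!C}}
\newcommand{\defn}[1]{\emph{#1}}

\title[Noncrossing sets and binary weights]{Noncrossing sets and binary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Petersen, Pylyavskyy and Speyer (2010) and Santos, Stump and Welker (2014) proved that the noncrossing complex on the $k$-subsets of $[n]$ is a flag, regular, unimodular and Gorenstein triangulation of the order polytope of a product of two chains.
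  We give a short proof that works directly with the definition of a crossing.
  It rests on two observations.
  Exchanging the tails of two crossing sets lowers the total of the weight $w(I)=-\sum_{a<b}2^{i_a-i_b}$, by an amount that is a product of two positive numbers.
  And in every nonzero affine dependence among the vertices of the polytope, two crossing sets have coefficients of the same sign.
  The proof uses no decomposition algorithm, no small parameter and no information about $h$-vectors.
  It also gives explicit inequalities for the Gra\ss mann associahedron.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Fix integers $1\le k<n$, write $[n]=\{1,\ldots,n\}$, and let $V_{k,n}$ be the set of strictly increasing vectors $I=(i_1,\ldots,i_k)$ with entries in $[n]$.
For $k=2$ these vectors are arcs.
Forbidding nested arcs leads to Dyck paths, and forbidding crossing arcs leads to triangulations of an $n$-gon and to the associahedron.
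Both conditions extend to all $k$, and the two resulting simplicial complexes triangulate the same polytope.
For nestings this is nearly immediate.
The purpose of this paper is to make it almost as quick for crossings.

\subsection{The nonnesting complex}

Two vectors $I,J\in V_{k,n}$ \defn{nest} if, possibly after interchanging them, $i_a<j_a<j_b<i_b$ for some $a<b$.
This happens exactly when they are incomparable in the componentwise order.
The faces of the \defn{nonnesting complex} $\NN_{k,n}$ are the subsets of $V_{k,n}$ with no nesting pair, that is, the chains.

The \defn{order polytope} $\oO_{k,n}$ of the product of chains $[k]\times[n-k]$ is the set of real $k\times(n-k)$ matrices $x$ satisfying
\begin{equation}\label{eq:order}
  0\le x_{a,b}\le 1,\qquad x_{a,b}\le x_{a,b+1},\qquad x_{a+1,b}\le x_{a,b}
\end{equation}
whenever the indices make sense.
Its $0/1$-points are the matrices $\chi_I$, $I\in V_{k,n}$, where
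\begin{equation}\label{eq:rows}
  \text{row $a$ of $\chi_I$ consists of $i_a-a$ zeros followed by ones.}
\end{equation}
For $x\in\oO_{k,n}$ and $0<t\le1$, the $0/1$-matrix $[x\ge t]$ marking the entries that are at least $t$ is one of the $\chi_I$, and $x$ is the average of these matrices over $t$.
So the $\chi_I$ are the vertices of $\oO_{k,n}$.
Likewise, for an integer $r\ge1$, each integer point $T$ of $r\oO_{k,n}$ is a sum of $r$ vertices,
\begin{equation}\label{eq:levels}
  T=[T\ge1]+[T\ge2]+\cdots+[T\ge r].
\end{equation}
This is the only way of writing $T$ as a sum of $r$ pairwise nonnesting vertices, since the $s$th member of a weakly decreasing sequence of $0/1$-matrices with sum $T$ must be $[T\ge s]$.
These observations underlie R.~Stanley's triangulation of $\oO_{k,n}$ by $\NN_{k,n}$~\cite{Sta1986}.

\subsection{The noncrossing complex}

We use the definition of~\cite{PPS2010} in the form given in~\cite{SSW}.

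\begin{definition}\label{def:crossing}
  Two vectors $I,J\in V_{k,n}$ \defn{cross} if, possibly after interchanging them, there are positions $a<b$ with
  \begin{equation}\label{eq:cross}
    i_a<j_a<i_b<j_b\qquad\text{and}\qquad i_\ell=j_\ell\ \text{ for all } a<\ell<b.
  \end{equation}
  A subset of $V_{k,n}$ is \defn{noncrossing} if no two of its elements cross.
  These subsets are the faces of the \defn{noncrossing complex} $\NC_{k,n}$.
\end{definition}

A simplicial complex is \defn{flag} if its minimal nonfaces have two elements, so $\NC_{k,n}$ is flag by definition.
Following~\cite{SSW}, a triangulation is \defn{Gorenstein} if it is the join of a simplex and a sphere.
Regularity and unimodularity are recalled in Section~\ref{sec:geometry}.
We identify $I$ with $\chi_I$ and prove the following result.

\begin{theorem}[{\cite[Theorems~8.1 and~8.7]{PPS2010}, \cite[Theorem~1.7]{SSW}}]\label{th:main}
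  The complex $\NC_{k,n}$ triangulates $\oO_{k,n}$, and this triangulation is flag, regular, unimodular and Gorenstein.
  Its $f$-vector and $h$-vector equal those of $\NN_{k,n}$.
\end{theorem}

The proof shows that the triangulation is induced by the weight
\begin{equation}\label{eq:weight}
  w(I)=-\sum_{1\le c<d\le k}2^{\,i_c-i_d}.
\end{equation}
The simplex in the join is the set $\cC$ of the $n$ \defn{cyclic intervals}
\begin{align*}
  &(s+1,\ldots,s+k) && (0\le s\le n-k),\\
  &(1,\ldots,s,\ n-k+s+1,\ldots,n) && (1\le s\le k-1).
\end{align*}
The sphere is the complex $\NCred_{k,n}$ of noncrossing subsets of $V_{k,n}\setminus\cC$.
We obtain it as the boundary of a simplicial polytope, and so also recover the polytopality statement of~\cite[Corollary~1.9]{SSW}.
The dual simple polytope is the \defn{Gra\ss mann associahedron}.

Section~\ref{sec:combinatorics} contains the two main lemmas and a lemma on cyclic intervals.
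Section~\ref{sec:geometry} deduces the theorem.
Beyond the remarks above, we use only two textbook facts: a lifting of a point configuration induces a subdivision, and polarity reverses the face lattice of a polytope.

\subsection{Relation to previous work}

\subsubsection{The proofs of Petersen--Pylyavskyy--Speyer and of Santos--Stump--Welker}
In~\cite{PPS2010} the vectors are translated into lattice paths, and the triangulation is constructed by local ``driving rules'' that split a Gelfand--Tsetlin pattern into nonkissing paths.
Regularity is a further theorem.
In~\cite{SSW} an insertion algorithm produces the unique noncrossing decomposition of an integer point, and a rationality argument passes to real points.
Regularity then comes from a criterion for flag unimodular triangulations, applied to a weight $\sum_{a<b}\alpha_{b-a}i_ai_b$ with $\alpha_1\gg\alpha_2\gg\cdots>0$.
The sphere is recognized from an entry of the $h$-vector.

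We argue in the opposite order.
The weight~\eqref{eq:weight} supplies a subdivision from the start, so no decomposition has to be constructed and no regularity criterion is needed.
Lemma~\ref{lem:exchange} shows that all cells of this subdivision are noncrossing.
Lemma~\ref{lem:dependence} shows that they are simplices and that every noncrossing set is a cell.
The latter lemma is related to the row-by-row uniqueness argument of~\cite[Theorem~2.3]{SSW}, but it takes a single extremal choice and applies to real coefficients at once.

\subsubsection{Triangulations of flow polytopes}
The closest earlier argument is that of V.~I.~Danilov, A.~V.~Karzanov and G.~A.~Koshevoy~\cite{DKK2012}, who obtain a regular unimodular triangulation from any framed acyclic graph.
The noncrossing complex is of this kind once $\oO_{k,n}$ is rewritten as a flow polytope; see~\cite{GM}.
They first decompose flows into coherent routes.
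They then prove regularity by exchanging the tails of conflicting routes, using a weight built from powers of a sufficiently small $\varepsilon$; see also~\cite[Section~5]{GMPTY}.

The tail exchange, and the idea of letting pairs of steps contribute with geometrically decaying coefficients, are theirs.
Heights that are exponential in a difference of indices also occur in~\cite{CPS}.
What we add is the particular weight~\eqref{eq:weight}, for which the effect of an exchange factors, so that no dominant term has to be isolated and no error term has to be bounded.
Together with Lemma~\ref{lem:dependence}, this removes the decomposition step and the translation to flows.
The general pattern of a terminating exchange with a unique normal form is classical, as in B.~Sturmfels' sorting relations~\cite[Chapter~14]{Sturmfels1996}.
The results of~\cite{PPS2010,DKK2012} cover more polytopes than $\oO_{k,n}$, and we do not reprove them in that generality.

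\subsubsection{Gorenstein triangulations}
Splitting off a simplex that passes through the interior of the polytope is the method of~\cite{RW2005,Ath2005}, and the cyclic intervals play this role already in~\cite{PPS2010,SSW}.
T.~McConville~\cite{McC} builds $\NCred_{k,n}$ by suspensions and edge subdivisions.
A further route to unimodularity and polytopality goes through the representation theory of gentle algebras~\cite{vBetal,Aetal}.

\section{Combinatorics of the noncrossing complex}\label{sec:combinatorics}

\subsection{Exchanging tails}

\begin{lemma}\label{lem:exchange}
  If $I,J\in V_{k,n}$ cross, then there are $I',J'\in V_{k,n}$ with
  \[
    \chi_{I'}+\chi_{J'}=\chi_I+\chi_J\qquad\text{and}\qquad w(I')+w(J')<w(I)+w(J).
  \]
\end{lemma}

\begin{proof}
  Take $a<b$ as in~\eqref{eq:cross} and put
  \[
    I'=(i_1,\ldots,i_a,j_{a+1},\ldots,j_k),\qquad J'=(j_1,\ldots,j_a,i_{a+1},\ldots,i_k).
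  \]
  By~\eqref{eq:cross} we have $i_a<j_a<\min(i_{a+1},j_{a+1})$, so both vectors are increasing.
  The equality of the two sums follows row by row from~\eqref{eq:rows}.

  The terms of~\eqref{eq:weight} with $c<d\le a$ or $a<c<d$ contribute equally to $w(I)+w(J)$ and to $w(I')+w(J')$.
  The other terms factor as $2^{i_c}\cdot2^{-i_d}$, and we get
  \begin{equation}\label{eq:factor}
    w(I)+w(J)-w(I')-w(J')
    =\Big(\sum_{c\le a}\big(2^{j_c}-2^{i_c}\big)\Big)\Big(\sum_{d>a}\big(2^{-i_d}-2^{-j_d}\big)\Big).
  \end{equation}
  A power of two exceeds every finite sum of distinct smaller powers of two.
  So the first factor is positive, because $j_a>i_a$.
  In the second factor the terms with $a<d<b$ vanish, and what remains is positive because $i_b<j_b$.
\end{proof}

\begin{example}
  For $k=3$ and $n=6$, exchanging tails first at $a=1$ and then at $a=2$ gives
  \[
    \{135,246\}\ \longrightarrow\ \{146,235\}\ \longrightarrow\ \{145,236\}.
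  \]
  The total weights are $-\frac{36}{32}$, $-\frac{41}{32}$ and $-\frac{44}{32}$, and the last pair is noncrossing.
\end{example}

\subsection{Affine dependences}

An \defn{affine dependence} is a vector $\nu\in\RR^{V_{k,n}}$ with $\sum_I\nu_I=0$ and $\sum_I\nu_I\chi_I=0$.
Pad each row of $\chi_I$ with a $0$ on the left and a $1$ on the right.
By~\eqref{eq:rows}, the differences of consecutive entries in row $b$ are then the indicators of the possible values of $i_b$.
These indicators are thus affine functions of $\chi_I$, so every affine dependence satisfies
\begin{equation}\label{eq:marginal}
  \sum_{I\,:\,i_b=m}\nu_I=0\qquad\text{for all $b\in[k]$ and $m\in[n]$.}
\end{equation}

\begin{lemma}\label{lem:dependence}
  For every nonzero affine dependence $\nu$ there are crossing vectors $I,J$ with $\nu_I\nu_J>0$.
\end{lemma}

\begin{proof}
  For a nonempty sequence $S$, let $\nu(S)$ be the sum of $\nu_I$ over all $I$ that begin with $S$.
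  As $\nu\ne0$, some $S$ has $\nu(S)\ne0$.
  Choose such an $S$ whose last entry $m$ is as small as possible, and let $b$ be its length.

  By~\eqref{eq:marginal} there are two sequences $A,B$ of length $b-1$ such that $\nu(A,m)$ and $\nu(B,m)$ are nonzero and have opposite signs.
  Let $a$ be the last position in which $A$ and $B$ differ, and name them so that $A$ has the smaller entry there.
  Replacing $\nu$ by $-\nu$ if necessary, we may assume $\nu(A,m)>0>\nu(B,m)$.

  Since $B$ ends in an entry smaller than $m$, the minimality of $m$ gives
  \[
    0=\nu(B)=\nu(B,m)+\sum_{m'>m}\nu(B,m').
  \]
  Hence $\nu(B,m')>0$ for some $m'>m$.
  Pick $I$ beginning with $(A,m)$ and $J$ beginning with $(B,m')$ such that $\nu_I>0$ and $\nu_J>0$.
  They agree strictly between positions $a$ and $b$, and $i_a<j_a<m=i_b<j_b$.
  So they cross.
\end{proof}

\begin{corollary}\label{cor:unique}
  Noncrossing sets are affinely independent.
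  Moreover, if $\lambda,\mu\in\RR_{\ge0}^{V_{k,n}}$ both have noncrossing support and $\sum_I\lambda_I(\chi_I,1)=\sum_I\mu_I(\chi_I,1)$, then $\lambda=\mu$.
\end{corollary}

\begin{proof}
  The first claim is immediate from Lemma~\ref{lem:dependence}.
  For the second, apply the lemma to $\lambda-\mu$, which is positive only on the support of $\lambda$ and negative only on that of $\mu$.
\end{proof}

\subsection{Cyclic intervals}

\begin{lemma}\label{lem:cyclic}
  A cyclic interval crosses no element of $V_{k,n}$, and the barycenter $o=\frac1n\sum_{I\in\cC}\chi_I$ lies in the interior of $\oO_{k,n}$.
\end{lemma}

\begin{proof}
  If two consecutive entries of a cyclic interval differ by more than one, then all entries before this gap are as small as possible and all entries after it are as large as possible.
  Suppose that $I,J$ satisfy~\eqref{eq:cross}.
  Then $i_a<j_a<i_{a+1}$ and $j_{b-1}<i_b<j_b$, so $I$ has a gap before position $b$ and $J$ has a gap after position $a$.
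  Since $i_b$ is not as large as possible and $j_a$ is not as small as possible, neither vector is a cyclic interval.

  The $(a,b)$ entry of $\chi_I$ equals $1$ for $b$ cyclic intervals of the first kind (those with $s<b$) and for $k-a$ of the second kind (those with $s\ge a$).
  Hence $o_{a,b}=(b+k-a)/n$, which satisfies all inequalities~\eqref{eq:order} strictly.
\end{proof}

\section{Geometry of the noncrossing complex}\label{sec:geometry}

The three propositions of this section together prove Theorem~\ref{th:main}.

\subsection{$\NC_{k,n}$ as a regular triangulation}

Call an affine function $g$ on $\RR^{k\times(n-k)}$ a \defn{minorant} if $g(\chi_I)\le w(I)$ for all $I\in V_{k,n}$.
Its \defn{cell} is the set $\{I: g(\chi_I)=w(I)\}$.
The cells are the vertex sets of the lower faces of the polytope lifted by $w$, and their convex hulls form a polyhedral subdivision of $\oO_{k,n}$~\cite[Chapter~2]{DRS}.
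If all cells are affinely independent, they form a simplicial complex, the \defn{regular triangulation} induced by $w$.

\begin{proposition}\label{prop:regular}
  The weight $w$ induces a regular triangulation of $\oO_{k,n}$, and this triangulation is $\NC_{k,n}$.
\end{proposition}

\begin{proof}
  If the cell of a minorant $g$ contained a crossing pair $I,J$, then Lemma~\ref{lem:exchange} would give
  \[
    w(I)+w(J)=g(\chi_I)+g(\chi_J)=g(\chi_{I'})+g(\chi_{J'})\le w(I')+w(J')<w(I)+w(J).
  \]
  So every cell is noncrossing.
  By Corollary~\ref{cor:unique} the cells are affinely independent, and they form a triangulation.

  Conversely, let $F$ be a nonempty noncrossing set.
  Its barycenter is also a convex combination of the elements of some cell $G$.
  By Corollary~\ref{cor:unique} the two combinations coincide.
  Thus $F\subseteq G$, and $F$ is a face of the triangulation.
\end{proof}

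\subsection{Unimodularity and face numbers}

A triangulation of $\oO_{k,n}$ is \defn{unimodular} if, for each maximal face $F$, the vectors $(\chi_I,1)$ with $I\in F$ are a basis of the lattice $\ZZ^{k(n-k)+1}$.

\begin{proposition}\label{prop:unimodular}
  The triangulation $\NC_{k,n}$ is unimodular, and it has the same $f$-vector and $h$-vector as $\NN_{k,n}$.
\end{proposition}

\begin{proof}
  Let $T$ be an integer point of $r\oO_{k,n}$, where $r\ge1$.
  By~\eqref{eq:levels}, $T$ is a sum of $r$ vertices.
  Choose such a sum of least total weight.
  Its terms are pairwise noncrossing by Lemma~\ref{lem:exchange}.
  So Corollary~\ref{cor:unique} shows:
  \begin{itemize}
    \item[$(*)$] the unique nonnegative combination of the $(\chi_I,1)$ that has noncrossing support and equals $(T,r)$ has integer coefficients.
  \end{itemize}

  Let $F$ be a maximal face.
  Any $z\in\ZZ^{k(n-k)+1}$ is a real combination of the $(\chi_I,1)$ with $I\in F$.
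  Adding a large integer to every coefficient makes them all positive, and turns $z$ into a point $(T,r)$ as above.
  By $(*)$ the coefficients are integers.
  This proves unimodularity.

  By $(*)$ and~\eqref{eq:levels}, the integer points of $r\oO_{k,n}$ are in bijection with the $r$-element multisets supported on a face of $\Delta$, both for $\Delta=\NC_{k,n}$ and for $\Delta=\NN_{k,n}$.
  If $\Delta$ has $f_{j-1}$ faces with $j$ elements, there are $\sum_{j\ge1}f_{j-1}\binom{r-1}{j-1}$ such multisets.
  Taking $r=1,2,\ldots$ in turn shows that the $f$-vectors agree, and hence so do the $h$-vectors.
\end{proof}

\subsection{The Gra\ss mann associahedron}

In the vector space of affine functions on $\RR^{k\times(n-k)}$, consider the polyhedron
\[
  \aA_{k,n}=\big\{g\ :\ g(\chi_I)=w(I)\text{ for }I\in\cC,\quad g(\chi_I)\le w(I)\text{ for }I\in V_{k,n}\setminus\cC\big\}.
\]

\begin{proposition}\label{prop:gorenstein}
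  The complex $\NC_{k,n}$ is the join of the simplex on $\cC$ with $\NCred_{k,n}$.
  The polyhedron $\aA_{k,n}$ is a polytope of dimension $(k-1)(n-k-1)$, and $\NCred_{k,n}$ is the boundary complex of its polar.
  In particular, $\NC_{k,n}$ is a Gorenstein triangulation.
\end{proposition}

\begin{proof}
  The join decomposition is the first assertion of Lemma~\ref{lem:cyclic}.

  The nonempty faces of a polyhedron correspond, reversing inclusion, to the sets of constraints that are tight at its points.
  For $\aA_{k,n}$ these sets are the cells containing $\cC$.
  By Proposition~\ref{prop:regular} they are exactly the sets $\cC\cup F$ with $F\in\NCred_{k,n}$.
  Taking $F=\emptyset$, and using that $\cC$ is affinely independent, we see that $\aA_{k,n}$ is nonempty of dimension $k(n-k)+1-n=(k-1)(n-k-1)$.

  A recession direction of $\aA_{k,n}$ is an affine function that is nonpositive on $\oO_{k,n}$ and vanishes on $\cC$.
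  It then vanishes at the interior point $o$ of Lemma~\ref{lem:cyclic}, and so it is zero.
  Thus $\aA_{k,n}$ is bounded.
  Since polarity reverses the face lattice~\cite[Section~2.3]{Zie}, the polar of $\aA_{k,n}$ about a relative interior point has boundary complex $\NCred_{k,n}$.
  This complex is therefore a sphere of dimension $k(n-k)-n$.
  (For $k=1$ and $k=n-1$ it is the $(-1)$-sphere $\{\emptyset\}$.)
\end{proof}

\end{document}
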